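\documentclass[oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[T1]{fontenc}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
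\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\title{The number of generators of the Eisenstein ideal of squarefree level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\pagestyle{plain}

\begin{abstract}
For every prime $p\geq5$ and every squarefree $N$, we determine the minimal number of generators of the local Eisenstein ideal in the anemic Hecke algebra of weight 2 and level $\Gamma_0(N)$. The answer is read off from an explicit linear system of residue symbols. We deduce the complete list of levels at which the ideal is principal. In particular, if $N$ has at least three prime factors, it is non-principal at every Eisenstein prime $p\geq 5$. The formula extends to many levels that are not squarefree, and to $p=3$ when no prime factor of $N$ is $1$ modulo $3$. We also prove lower bounds at $p=2,3$ and give an application to the depth of Eisenstein congruences.
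\end{abstract}

\maketitle

\section{Introduction}

\noindent Fix a prime $p$ and an integer $N>1$. The operators $T_\ell$, for primes $\ell\nmid Np$, generate the anemic Hecke algebra of $S_2(\Gamma_0(N))$. Let $\T$ be its completion at the ideal generated by $p$ and the elements $T_\ell-1-\ell$, and let $J\subset\T$ be the local Eisenstein ideal, generated by the $T_\ell-1-\ell$. We study
\[\mu_p(N)=\text{the minimal number of generators of }J.\]
This number is positive exactly when $p$ is an Eisenstein prime, that is, when $\T\neq0$. Mazur \cite{Mazur} proved that the Eisenstein ideal of prime level is locally principal. Berger, Klosin, and Kramer \cite{BKK} related principality to the depth of Eisenstein congruences, and Hsu \cite{Hsu} used this relation to show that Mazur's theorem breaks down at squarefree level.

Suppose that $N$ is squarefree with $t$ prime factors, of which $u$ are congruent to $1$ and $s$ are congruent to $-1$ modulo $p$. Put $\eta(N)=\prod_{q\mid N}(q^2-1)$. Then \cite[Theorem 1.1]{Hsu} says that $\mu_p(N)\geq2$ if
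\[p\geq5,\qquad p\nmid N,\qquad u=0,\qquad s\cdot2^{t-2}>\val_p(\eta(N)).\]
We remove the last three hypotheses and compute $\mu_p(N)$ exactly.

The answer involves two kinds of residue symbols. Let $p\geq5$. For each prime $q\equiv1\pmod p$, fix a surjective homomorphism $\log_q:(\Z/q\Z)^\times\to\F_p$ and a prime of $\Q(\zeta_p)$ above $q$. For a prime $r\equiv\pm1\pmod p$, let $K_r$ be the unique cyclic extension of $\Q(\zeta_p)$ of degree $p$ which is Galois over $\Q$, unramified outside $r$, and split above $p$, and on whose Galois group $\mathrm{Gal}(\Q(\zeta_p)/\Q)$ acts by the inverse of the cyclotomic character (see \cite{WWE} or \S\ref{explicit}). Identify its Galois group with $\F_p$, and for $q\neq r$ let $c_r(q)\in\F_p$ be the Frobenius element of the chosen prime above $q$.

Take one unknown $m_{q,r}\in\F_p$ for each ordered pair of distinct prime factors $q,r$ of $N$ with $r\equiv\pm1\pmod p$. There are $(t-1)(u+s)$ unknowns. Let $V(N)$ be the space of solutions of the $2u$ equations
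\begin{equation}\label{system}
\sum_{r}m_{q,r}\,c_r(q)=0,\qquad\sum_{q'}m_{q',q}\,\log_q(q')=0\qquad(q\mid N,\ q\equiv1\bmod p).
\end{equation}

\begin{theorem}\label{main}
Let $p\geq5$ be prime and let $N>1$ be squarefree. Then
\[\mu_p(N)=u+\dim_{\F_p}V(N).\]
In particular, $\mu_p(N)$ differs from $(t-1)(u+s)$ by at most $u$, and if no prime factor of $N$ is $1$ modulo $p$, then
\[\mu_p(N)=s(t-1).\]
\end{theorem}

\begin{corollary}\label{principal}
Let $p\geq5$ and let $N>1$ be squarefree. Then $J$ is non-zero and principal if and only if one of the following holds, where $q,r$ are primes and congruences are modulo $p$:
\begin{enumerate}[\rm(i)]
\item $N=q$ and $q\equiv1$;
\item $N=qr$, $q\not\equiv\pm1$, and $r\equiv-1$;
\item $N=qr$, $q\equiv1$, $r\not\equiv\pm1$, and $r$ is not a $p$th power modulo $q$;
\item $N=qr$, $q\equiv1$, $r\equiv-1$, $r$ is not a $p$th power modulo $q$, and $q$ does not split completely in $K_r$.
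\end{enumerate}
\end{corollary}

The primes $2$ and $3$ are excluded from \cite[Theorem 1.1]{Hsu}. Our second main result concerns them.

\begin{theorem}\label{small}
Let $N>1$ be squarefree with $t$ prime factors, of which $t'$ are odd.
\begin{enumerate}[\rm(a)]
\item We have $\mu_2(N)\geq t'-1$ and $\mu_3(N)\geq t-2$.
\item If no prime factor of $N$ is $1$ modulo $3$, then $\mu_3(N)=\sum_{q\mid N}\gamma(N/q)$, with $q$ running over primes. Here $\gamma(M)$ is the number of prime factors of $M$ other than $3$, decreased by one if at least one of them is not $-1$ modulo $9$.
\end{enumerate}
\end{theorem}

Thus the anemic Eisenstein ideal over $\Z$ is never locally principal when $t\geq4$ (see Remark \ref{Tp}). Theorem \ref{general} also gives an exact formula, for every odd $p$, at all non-squarefree levels whose repeated prime factors are not $0$ or $1$ modulo $p$. We do not obtain an exact formula for $p=2$, or for $p=3$ with $N$ squarefree and $u>0$. In the latter case our formula is an upper bound, which can be strict (Remark \ref{sharp}).

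The closest earlier work, apart from \cite{Hsu}, is that of Wake and Wang-Erickson \cite[\S1]{WWE}. They fix Atkin--Lehner signs, and so work with a quotient of $\T$. For $p\geq5$ they count generators for the signs $(-1,1,\dots,1)$ and in some cases with $t=2$. Their counts are at most $t$, and they give the principality in cases (ii) and (iii) above. Further cases with $t=2$ are treated in \cite{HWWE}. For modularity theorems at prime-power level and for general conjectures, see \cite{LMP,HPWE}. The anemic algebra also records the congruences between forms with different signs, so we work with all signs at once.

We identify $\T$, enlarged by its Eisenstein eigensystem, with the weight zero part $R$ of a graded Galois deformation ring. This framework, including the cohomology classes behind Eq.~\eqref{system}, is adapted from \cite{BC,Bellaiche,WWE}. Theorems of Skinner--Wiles, Pan, and Newton--Thorne determine $R[1/p]$. The main work is to prove that $R$ has no $p$-torsion. We do this at auxiliary levels by a depth estimate, and then descend to level $N$ using supersingular elliptic curves.

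Section \ref{commalg} contains the depth estimate. The main results are proved in Section \ref{proofs}. In Section \ref{applications} we return to the depth of congruences and work out examples.

\section{Commutative algebra preliminaries}\label{commalg}

By a \emph{graded local ring} we mean a quotient $A$ of a ring $\Z_p[[z_1,\dots,z_k]]$, in which each variable has weight $1$, $0$, or $-1$, by an ideal generated by homogeneous power series. Then $A=\prod_{w\in\Z}A_w$. The ring $A_0$ is complete, local, and Noetherian, each $A_w$ is a finite $A_0$-module, and $A^{\rm gr}=\bigoplus_wA_w$ is generated over $A_0$ by $A_1$ and $A_{-1}$. A list of homogeneous elements has \emph{type} $(n_+,n_0,n_-)$ if it consists of $n_+$ elements of weight $1$, $n_0$ of weight $0$, and $n_-$ of weight $-1$.

\subsection{A criterion for torsion-freeness}
Let $Q=\F_p[z_1,\dots,z_k]$, with weights as above. Let $\n$, $\n_+$, and $\n_-$ be the ideals generated by all variables, by those of weight $\geq0$, and by those of weight $\leq0$, respectively.

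\begin{definition}\label{type}
A finite graded $Q$-module $D$ has \emph{type} $(n_+,n_0,n_-)$ if its local cohomology satisfies:
\begin{enumerate}
\item[(T1)] $H^i_\n(D)=0$ for $i<n_++n_0+n_-$;
\item[(T2)] for each sign, $H^i_{\n_\pm}(D)_w=0$ if $\pm w>-n_\pm$, and also if $\pm w=-n_\pm$ and $i<n_\pm+n_0$.
\end{enumerate}
A graded local ring $P$ has this type if it is $p$-torsion-free and $P/p$ is the $\n$-adic completion of a graded quotient ring of some $Q$ having this type.
\end{definition}

An extension of two modules of the same type has that type. Types add under tensor products over $\F_p$, by the K\"unneth formula for \v Cech complexes, and hence under completed tensor products over $\Z_p$. A polynomial or power series ring has the type of its list of variables.

The depth bounds in the next proof are of the kind known for modules of covariants \cite{Stanley,VdB}.

\begin{proposition}\label{flat}
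Let $P$ be a graded local ring of type $(n_+,n_0,n_-)$ with $n_+\geq1$. Let $A=P/(f_1,\dots,f_h)$, where the list $f_1,\dots,f_h$ has type $(n_+-1,n_0,n_-)$. If $A_0$ is finite over $\Z_p$, then $A_0$ is $p$-torsion-free.
\end{proposition}

\begin{proof}
Write $P/p=\widehat D$ as in Definition \ref{type}. The ideal $\n_+\cap\n_-$ is generated by $\n\cap Q_0$. Hence the local cohomology of the $P_0$-module $P_w/p$ at the maximal ideal is $H^*_{\n_+\cap\n_-}(D)_w$. Since $h=n_++n_0+n_--1$, the Mayer--Vietoris sequence
\[H^i_{\n_+}(D)\oplus H^i_{\n_-}(D)\longrightarrow H^i_{\n_+\cap\n_-}(D)\longrightarrow H^{i+1}_\n(D)\]
gives
\begin{equation}\label{depths}
\depth(P_w/p)\geq\begin{cases}h&\text{if }-n_+<w<n_-,\\ n_0+n_-&\text{if }w=n_-.\end{cases}
\end{equation}

Let $K$ be the weight zero part of the Koszul complex of $f_1,\dots,f_h$ over $P$, so that $H_0(K)=A_0$. The module $K_j$ is a sum over the $j$-element subsets of the list. A subset contributes $P_w$, where $-w$ is its total weight. Thus $-n_+<w\leq n_-$. If $w=n_-$, the subset has no element of weight $1$, so $j\leq n_0+n_-$. By Eq.~\eqref{depths}, $\depth(K_j/p)\geq j$ for all $j$.

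The homology groups of $K/p$ are finite $A_0/p$-modules, so they have finite length. The acyclicity lemma of Peskine--Szpiro \cite[Lemma 20.11]{Eisenbud} now gives $H_j(K/p)=0$ for $j>0$. As $K$ is $p$-torsion-free, $H_1(K/p)$ surjects onto $A_0[p]$, which is therefore zero.
\end{proof}

\subsection{The types of three rings}

\begin{lemma}\label{axes}
Let $x,y,z$ have weights $0,1,-1$. Then the rings $\F_p[x,y]/(xy)$ and $\F_p[x,y,z]/(xy,xz,yz)$ have type $(0,1,0)$.
\end{lemma}

\begin{proof}
They are extensions of $\F_p[x]$ by $y\F_p[y]$ and by $y\F_p[y]\oplus z\F_p[z]$. The local cohomology of $y\F_p[y]$ at $\n$ and at $\n_+$ lies in degree $1$ and in weights $\leq0$. At $\n_-$ it lies in weights $\geq1$. So this module has type $(0,1,0)$, and by symmetry so does $z\F_p[z]$.
\end{proof}

Next let $X=\sm{-X_0}{X_1}{-X_{-1}}{X_0}$ and $Y=\sm{-Y_0}{Y_1}{-Y_{-1}}{Y_0}$, where $X_e,Y_e$ are variables of weight $e$. For a column vector $\mathbf v$ with entries $v_1,v_2$, let $\mathbf v^\perp$ be the row $(-v_2,v_1)$.

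\begin{lemma}\label{cone}
The ring $D=\F_p[X,Y]/(Y^2,YX)$, defined by the entries of these matrices, has type $(1,1,1)$. Moreover, the following map is injective:
\[D\to\F_p[X]\times\F_p[\nu,\kappa,v_1,v_2],\qquad X\mapsto(X,\kappa\,\mathbf v\mathbf v^\perp),\quad Y\mapsto(0,\nu\,\mathbf v\mathbf v^\perp).\]
\end{lemma}

\begin{proof}
Let $I\subset D$ be the ideal generated by the $Y_e$, so that $D/I=\F_p[X]$. The relations say that $Y_eY_{e'}$ and $Y_eX_{e'}$ depend only on $e+e'$. They imply $Y_eX_1X_{-1}=Y_eX_0^2$. Hence, in a monomial involving some $Y_e$, we may permute the indices and replace a pair of indices $1,-1$ by $0,0$. Such a monomial is therefore determined by its weight and its degrees in $X$ and $Y$. It follows that $I$ maps isomorphically onto the span of the monomials
\[\nu^i\kappa^jv_1^kv_2^l,\qquad i\geq1,\quad j,k,l\geq0,\quad k+l=2(i+j),\]
where the weight is $(k-l)/2$. This proves the injectivity. It remains to show that $I$ has type $(1,1,1)$.

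For (T1), give $Q'=\F_p[\nu,\kappa,v_1,v_2]$ an auxiliary grading in which $\nu,\kappa$ have degree $2$ and $v_1,v_2$ have degree $-1$. Then $I$ is $\nu$ times the degree $-2$ part of $Q'$, and $\n Q'$ has radical $(\nu,\kappa)\cap(v_1,v_2)$. By Mayer--Vietoris, the only local cohomology of $Q'$ at this ideal in cohomological degree $<3$ is $H^2_{(\nu,\kappa)}(Q')\oplus H^2_{(v_1,v_2)}(Q')$. The two summands lie in auxiliary degrees $\leq-4$ and $\geq2$. This gives (T1).

For (T2) it suffices by symmetry to treat $\n_-$. Since $X_0^2-X_1X_{-1}$ and $Y_0^2-Y_1Y_{-1}$ kill $I$, we may use the \v Cech complex of $X_{-1}=\kappa v_2^2$ and $Y_{-1}=\nu v_2^2$. It has $H^0=0$. Among the Laurent monomials with $k\geq0$ and $k+l=2(i+j)$, those with $i\geq1$, $j\geq0$, $l<0$ form a basis of $H^1$, and they have weight $i+j-l\geq2$. Those with $i\leq0$, $j<0$ form a basis of $H^2$, and they have weight $k-i-j\geq1$. This gives (T2).
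\end{proof}

\section{Counting generators: Proof of main results}\label{proofs}

Until \S\ref{smallprimes}, the prime $p$ is odd and $N>1$ is any integer such that
\begin{equation}\label{allowed}
q^2\nmid N\quad\text{for every prime }q\equiv0\text{ or }1\pmod p.
\end{equation}
We still write $u$ for the number of primes $q\mid N$ with $q\equiv1\pmod p$. Let $\Sigma$ be the set of primes $q\equiv\pm1\pmod p$ that divide $N$ exactly once.

Let $G$ be the Galois group of the maximal extension of $\Q$ unramified outside $Np\infty$. Let $\iota\in G$ be a complex conjugation, $\chi$ the $p$-adic cyclotomic character, and $\omega$ its reduction. For a prime $v$, write $G_v\supset I_v$ for the absolute Galois group of $\Q_v$ and its inertia group. For $q\neq p$, choose a Frobenius element $\phi_q$ and an element $\tau_q$ generating the maximal pro-$p$ quotient of $I_q$.

Let $\cB\subset H^1(G,\F_p(1))$ be the span of the Kummer classes $b_q$ of the primes $q\mid N$, and put
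\[\cC=\cC(N)=\ker\bigl(H^1(G,\F_p(-1))\to H^1(G_p,\F_p(-1))\bigr).\]
The $\omega^{-1}$-eigenspace of the $p$-class group of $\Q(\zeta_p)$ is trivial, by Herbrand's theorem and $B_2=1/6$. Therefore
\begin{equation}\label{herbrand}
\text{a class in $\cC$ that vanishes at every $\tau_q$ is zero.}
\end{equation}
Classes in $\cB$ and $\cC$ restrict to homomorphisms on $\ker\omega$, so a tensor $m\in\cB\otimes\cC$ has values $m(g,h)\in\F_p$ for $g,h\in\ker\omega$. Let $\cV(N)$ be the space of tensors such that, for all $q\in\Sigma$,
\begin{equation}\label{tensor}
m(\tau_q,\tau_q)=0,\quad\text{and also}\quad m(\tau_q,\phi_q)=m(\phi_q,\tau_q)=0\ \text{ if }q\equiv1\bmod p.
\end{equation}
We will prove the following extension of Theorem \ref{main}.

\begin{theorem}\label{general}
Let $p$ be odd and let $N$ satisfy \eqref{allowed}. Then $\mu_p(N)\leq u+\dim\cV(N)$. Equality holds if $p\geq5$, and also if $p=3$ and $N$ is not squarefree.
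\end{theorem}

\subsection{Deformation framework}
Call a weight 2 newform $f$ with trivial character and coefficients in $\overline\Q_p$ \emph{Eisenstein} if $a_\ell(f)\equiv1+\ell$ modulo the maximal ideal for almost all $\ell$. The ring $\T$ embeds in $\prod_f\overline\Z_p$, where $f$ runs over the Eisenstein newforms of level dividing $N$. Let $\T^+=\T^+(N)$ be the $\Z_p$-subalgebra of $\Z_p\times\T$ generated by the pairs $(1+\ell,T_\ell)$. Then $\T^+=\Z_p\oplus J$, so
\begin{equation}\label{mutangent}
\mu_p(N)=\dim J/(pJ+J^2)=\dim\mathfrak t(\T^+).
\end{equation}
Here $\mathfrak t$ denotes the space of local $\Z_p$-algebra maps to $\F_p[\epsilon]$, with $\epsilon^2=0$. This paragraph applies to $p=2$ as well.

A \emph{lift} will mean a continuous lift $\rho=\sm abcd$ of $\bar\rho=\diag(\omega,1)$ with determinant $\chi$. Let $A^{\rm univ}$ represent the lifts of $G$ with $\rho(\iota)=\diag(-1,1)$, and let $A_v^{\rm univ}$ represent all lifts of $G_v$. Conjugation by the diagonal torus makes these into graded local rings, in which $b(g)$ has weight $1$, $c(g)$ has weight $-1$, and $a(g),d(g)$ have weight $0$.

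We define quotients $P_v$ of $A_v^{\rm univ}$ for $v\in\Sigma\cup\{p\}$. Note first that if $\omega(\sigma)\neq1$, then every lift can be written uniquely as
\begin{equation}\label{diagonalize}
\rho=\sm1\beta{\beta'}1\,\rho'\,\sm1\beta{\beta'}1^{-1},\qquad\rho'(\sigma)\text{ diagonal},
\end{equation}
with $\beta,\beta'$ in the maximal ideal. In the universal case $\beta,\beta'$ have weights $1,-1$. For $q\neq p$, a lift of $G_q$ is determined by $\Phi=\rho(\phi_q)$ and $Y=\rho(\tau_q)-1$. If $\tr Y=0$, then $Y^2=0$ and the tame relation reads $\Phi Y=qY\Phi$.

\smallskip\noindent\emph{The case $q\equiv-1$.} We impose $\tr Y=0$. Apply Eq.~\eqref{diagonalize} with $\sigma=\phi_q$, and write $\rho'(\phi_q)=\diag(q(1+x)^{-1},1+x)$. The tame relation forces $\rho'(\tau_q)=\sm1yz1$ and gives
\begin{equation}\label{minusone}
P_q=\Z_p[[\beta,\beta',x,y,z]]/(yz,\ xy,\ (x+1+q)z).
\end{equation}
The three components are the unramified lifts and the Steinberg lifts of either sign.

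\smallskip\noindent\emph{The case $q\equiv1$.} We impose $\tr Y=0$, $Y\Phi=Y$, and $\Phi Y=qY$. (For both of these local rings, compare \cite{Shotton}.)

\smallskip\noindent\emph{The prime $p$.} Call a lift \emph{ordinary} if it has an unramified free quotient of rank one. Fix $\sigma\in G_p$ with $\omega(\sigma)\neq1$. The condition says that $\rho'=\sm{\chi\psi^{-1}}*0\psi$, where $\psi$ is unramified, with value $1+x$ on Frobenius. The entry $*$ is given by a cocycle for $\chi\psi^{-2}$ vanishing at $\sigma$, or equivalently by a cohomology class.

Over $\Lambda=\Z_p[[x]]$, the cohomology of $\chi\psi^{-2}$ is computed by a perfect complex, compatibly with base change. The groups $H^i(G_p,\F_p(1))$ have dimensions $0,2,1$, so we can take this complex to be $\Lambda^2\to\Lambda$ in degrees $1,2$. By local duality its cokernel is $\Lambda/(x)$. In a suitable basis it is thus $(y,y')\mapsto xy$, and the ordinary lifts are represented by
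\[P^{\rm ord}=\Z_p[[\beta,\beta',x,y,y']]/(xy),\]
with $y,y'$ of weight $1$. Put $P_p=P^{\rm ord}$ if $p\mid N$, and $P_p=P^{\rm ord}/(y)$ if $p\nmid N$.

On $x=0$, the coordinate $y$ is the obstruction to extending a Kummer class over $\Lambda/(x^2)$, which is its cup product with an unramified class. So there $y$ is a unit multiple of the valuation of the Kummer class.

\begin{lemma}\label{localtypes}
The ring $P_q$ has type $(1,1,1)$ for $q\in\Sigma$, and $P_p$ has type $(2,1,1)$.
\end{lemma}

\begin{proof}
For $P_p$ this follows from Lemma \ref{axes}. To see that $P_q$ is $p$-torsion-free, it is enough to find a map to a $p$-torsion-free ring that is injective modulo $p$, because the kernel $\kk$ of such a map satisfies $\kk=p\kk$. If $q\equiv-1$, the map to the product of the three components has this property, and Lemma \ref{axes} gives the type.

Let $q\equiv1$, and write $\Phi=e+X$ with $e$ scalar and $\tr X=0$. Then $e$ is the square root of $q-\det X$ congruent to $1$. Modulo $p$ we have $X^2=e^2-1$ and $YX=(1-e)Y$. Hence $(e^2-1)Y=(1-e)^2Y$, so $(e-1)Y=0$ and $YX=0$. Conversely, $YX=0$ implies $(e-1)Y=0$, and it implies $XY=0$ by taking adjugates. Thus $P_q/p$ is the completion of the ring in Lemma \ref{cone}. Now map $P_q$ to
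\[\Z_p[[X]]\times\Z_p[[\nu,\mathbf v,\mathbf w]]/(\mathbf w\mathbf v+1-q),\]
where $\mathbf w$ is a row vector. On the first factor set $Y=0$, and on the second set $\Phi=1+\mathbf v\mathbf w$ and $Y=\nu\,\mathbf v\mathbf v^\perp$. The target is $p$-torsion-free. Reducing modulo $p$ and putting $\mathbf w=\kappa\mathbf v^\perp$ gives the map of Lemma \ref{cone}. That map is homogeneous for the total degree in $X,Y$, so it stays injective after completion.
\end{proof}

Let $A=A(N)$ be the quotient of $A^{\rm univ}$ defined by these local conditions, and put $R=R(N)=A_0$. For $M\mid N$ there is a natural graded surjection $A(N)\to A(M)$.

\begin{lemma}\label{surjection}
The ring $R$ is topologically generated by the traces of Frobenius elements at primes $\ell\nmid Np$. Sending these to $(1+\ell,T_\ell)$ defines a surjection $R\to\T^+$.
\end{lemma}

\begin{proof}
The first assertion follows from Chebotarev's theorem and the identities
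\begin{equation}\label{traces}
2a(g)=\tr\rho(g)-\tr\rho(\iota g),\qquad b(g)c(h)=a(gh)-a(g)a(h).
\end{equation}
The lift $\diag(\chi,1)$ gives a map $A\to\Z_p$. Let $f$ be an Eisenstein newform of level dividing $N$, and choose a basis in which $\rho_f(\iota)=\diag(-1,1)$. By Eq.~\eqref{traces}, the diagonal entries lift $\omega$ and $1$, and all products $b(g)c(h)$ lie in the maximal ideal. After a diagonal conjugation over a finite extension, $\rho_f$ is a lift.

We check the local conditions using the standard description of $\rho_f|_{G_v}$ \cite[Theorem 3.1]{DDT}. At $q\in\Sigma$ it is unramified or Steinberg. In the Steinberg case $a_q(f)(1+q)\equiv1+q$, so $a_q(f)=1$ if $q\equiv1$. This gives the conditions at $q$. The form $f$ is ordinary at $p$. This is automatic if $f$ is new at $p$, and otherwise follows from residual reducibility \cite[Theorem 2.6]{Edixhoven}. If $p\nmid N$, the Weil bound gives $x\neq0$, so $y=0$.
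\end{proof}

\begin{remark}\label{Tp}
If $p\nmid N$, the element $t_p=(1+x)+p(1+x)^{-1}$ of $R$ maps to $(1+p,T_p)$. So for odd $p$, neither $\T$ nor $J$ changes when $T_p$ is included.
\end{remark}

\subsection{The tangent space}

\begin{proposition}\label{tangent}
There is an exact sequence
\[0\to\{\text{homomorphisms }G\to\F_p\text{ unramified at }p\}\to\mathfrak t(R)\to\cV(N)\to0.\]
In particular, $\dim\mathfrak t(R)=u+\dim\cV(N)$.
\end{proposition}

\begin{proof}
Every lift to $\F_p[\epsilon]$ satisfies the conditions at $\Sigma$. By considering the condition at $p$ on upper and lower triangular lifts, we find $A_1/\m_RA_1=\cB^\vee$ and $A_{-1}/\m_RA_{-1}=\cC^\vee$. Given $\lambda\in\mathfrak t(R)$, the composite
\[A_1\times A_{-1}\longrightarrow\m_R\overset{\lambda}{\longrightarrow}\epsilon\F_p\]
therefore defines a tensor $m_\lambda\in\cB\otimes\cC$. It vanishes exactly when $\lambda$ comes from a diagonal lift. This identifies the kernel of $\lambda\mapsto m_\lambda$, which has dimension $u$ by class field theory.

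To find the image, let $m\in\cB\otimes\cC$ and form the graded ring
\[D_m=\cC^\vee\oplus\F_p[\epsilon]\oplus\cB^\vee,\]
with summands in weights $-1,0,1$. The product $\cB^\vee\times\cC^\vee\to\epsilon\F_p$ is given by $m$, and all other products in the maximal ideal are zero. The ring $D_m/(\epsilon)$ is a quotient of $A$, so it carries a lift $\rho_0$. We have $m=m_\lambda$ for some $\lambda$ if and only if $A\to D_m/(\epsilon)$ extends to a graded map $A\to D_m$. Equivalently, $\rho_0$ must extend to a lift over $D_m$ which is graded (its entries have the prescribed weights) and satisfies the local conditions.

For any graded extension of $\rho_0$, the equation $\det\rho(\tau_q)=1$ gives $\tr Y=\epsilon\,m(\tau_q,\tau_q)$. If $q\equiv1$, then also
\[Y(\Phi-1)=\epsilon\diag\bigl(m(\tau_q,\phi_q),\,m(\phi_q,\tau_q)\bigr),\]
and $(\Phi-q)Y$ is the same matrix with the two entries exchanged. So the conditions at $\Sigma$ are equivalent to $m\in\cV(N)$.

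It remains to construct, for $m\in\cV(N)$, a graded extension satisfying the condition at $p$. The obstruction to a graded extension is, up to sign, the image of $m$ under the cup product in $H^2(G,\F_p)$. Kummer theory shows that $H^1(G,\F_p(1))$ injects into the product of the local groups at primes dividing $Np$. By Poitou--Tate duality the same is true of $H^2(G,\F_p)$. The group $H^2(G_q,\F_p)$ vanishes unless $q\equiv1$. In that case the local obstruction is a multiple of $m(\tau_q,\phi_q)-m(\phi_q,\tau_q)=0$. Hence graded extensions exist, and they form a torsor under $\Hom(G,\F_p)$.

From the presentation of $P_p$, the map $P_p\to D_m/(\epsilon)$ extends to a graded map $P_p\to D_m$. The resulting lift of $G_p$ differs from our global lift by an element of $\Hom(G_p,\F_p)$. After changing the global lift by a homomorphism of conductor dividing $p^2$, we may assume that this element is unramified. Then it only changes the value of $x$ by a multiple of $\epsilon$, so the global lift satisfies the condition at $p$.
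\end{proof}

\subsection{The generic fiber}
We use three published results, valid for odd $p$.
\begin{enumerate}[(A)]
\item (Pan \cite[Theorem 5.1.1]{Pan}.) Consider the universal ring for pseudo-representations of $G$ that lift $1+\omega$, have determinant $\chi$, and are a sum of two characters on $G_p$. It is finite over the Iwasawa algebra parametrizing the restrictions of these characters to $I_p$.
\item (Skinner--Wiles \cite{SW}.) Let $\rho$ be an irreducible two-dimensional $p$-adic representation of $G$ with determinant $\chi$ and semisimplified reduction $1\oplus\omega$, such that $\rho|_{G_p}$ has an unramified quotient of rank one. Then $\rho=\rho_f$ for a newform $f$ of weight 2 and trivial character.
\item (Newton--Thorne \cite[Theorem B and \S1]{NT}.) If $f$ does not have CM, then $H^1_f(\Q,\ad\rho_f)=0$. Since $\rho_f$ is generic at every place, this says that a first order deformation of $\rho_f$ which is de Rham at $p$ is trivial.
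\end{enumerate}

\begin{proposition}\label{generic}
The ring $R$ is finite over $\Z_p$, and $R[1/p]\to\T^+[1/p]$ is an isomorphism.
\end{proposition}

\begin{proof}
By Lemma \ref{surjection}, $R$ is a quotient of the ring in (A), and the Iwasawa algebra acts on it through $\Z_p$. This gives the finiteness. Let $\p$ be a maximal ideal of $R[1/p]$, with residue field $E$. We must show that $\p$ comes from $\T^+$ and that $R_\p=E$.

Suppose first that $\p\supset A_1A_{-1}$. The ring $R/A_1A_{-1}$ is generated by the values of the character $d$. This character is unramified at $p$, so it factors through a finite group generated by the $\tau_q$ with $q\equiv1$. The condition $\tr Y=0$ gives $(d(\tau_q)-1)^2=0$. Hence $(R/A_1A_{-1})[1/p]=\Q_p$, and $\p$ corresponds to $\diag(\chi,1)$. If $(A_{-1})_\p\neq0$, there is an $R$-linear surjection $A_{-1}\to\Z_p$. Applied to $\chi^{-1}c$, it gives a cocycle with values in $\Z_p(-1)$ whose reduction is a non-zero class in $\cC$. The value of this cocycle at $\tau_q$ is killed by $q^2-1$, so it is zero. This contradicts \eqref{herbrand}. Thus $(A_{-1})_\p=0$ and $R_\p=\Q_p$.

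Suppose next that $e=b(g)c(h)\notin\p$ for some $g,h$. Then $A^{\rm gr}[1/e]$ is the Laurent polynomial ring in $b(g)$ over $R[1/e]$. Setting $b(g)=1$ gives a continuous representation $\rho$ over $R_\p$ which satisfies the identities defining the local conditions. Its reduction modulo $\p$ is absolutely irreducible. By (B), this reduction is $\rho_f$ for an Eisenstein newform $f$.

We claim that the level of $f$ divides $N$. At $q\neq p$ the representation is tame, so the exponent is at most $2$. If $q$ divides $N$ once, inertia is unipotent and the exponent is at most $1$. Indeed, unipotence is imposed when $q\in\Sigma$, and it follows from the tame relation when $q\not\equiv\pm1$. At $p$, ordinary representations are semistable \cite{PR}, so the exponent is at most $1$. If $f$ is new at $p$, then $x=0$ and $\rho_f|_{G_p}$ is not crystalline, so its Kummer class has non-zero valuation. Then $y\,c(h)$ does not vanish at $f$, which forces $p\mid N$. So $\p$ comes from $\T^+$.

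The form $f$ has no CM. Otherwise the associated quadratic character would reduce to $\omega$ and so be ramified at $p$, whereas twisting by it must preserve the pair of characters $\{\chi,1\}$ of $I_p$. Finally, suppose that $R_\p$ has a quotient $E[\epsilon]$. The resulting deformation of $\rho_f$ is ordinary, hence de Rham, hence trivial by (C). This is impossible, because traces generate $R$.
\end{proof}

\subsection{Levels with a spare prime}
We now present $A$ over the local rings, following the local-to-global method of B\"ockle \cite{Bockle}.

\begin{proposition}\label{spare}
The map $R\to\T^+$ is an isomorphism in each of the following cases:
\begin{enumerate}[\rm(I)]
\item some prime factor of $N$ lies outside $\Sigma\cup\{p\}$;
\item $p\geq5$ and $p\mid N$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Proposition \ref{generic}, it suffices to find a presentation as in Proposition \ref{flat}. We have $\ad^0\bar\rho=\F_p(1)\oplus\F_p\oplus\F_p(-1)$. Let $\mathbf h$ be the triple of dimensions of $H^2(G,\F_p(e))$ for $e=1,0,-1$. Define $\mathbf h_v$ in the same way for $G_v$, and put $\mathbf 1=(1,1,1)$.

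Choose minimal graded presentations $A^{\rm univ}=U/\kk$ and $A_v^{\rm univ}=U_v/\kk_v$ by power series rings. The tangent spaces are $H^1(G,\ad^0\bar\rho)$ and $Z^1(G_v,\ad^0\bar\rho)$. By the global and local Euler characteristic formulas, the variables of $U$, of $U_q$ for $q\ne p$, and of $U_p$ have types
\[\mathbf h+\mathbf1,\qquad\mathbf h_q+\mathbf1,\qquad\mathbf h_p+(2,2,2).\]
Lift the restriction maps to graded maps $U_v\to U$. Obstruction theory \cite[\S1.6]{MazurDef}, \cite{Bockle} gives surjections
\[H^2(G,\ad^0\bar\rho)^\vee\to\kk/\m_U\kk,\qquad H^2(G_v,\ad^0\bar\rho)^\vee\to\kk_v/\m_{U_v}\kk_v,\]
compatible with restriction. They send the dual of $H^2(-,\F_p(e))$ into weight $e$, since the obstruction cocycles can be computed from set-theoretic lifts with homogeneous entries.

Put $S=\Sigma\cup\{p\}$ in case (I), and $S=\Sigma$ in case (II). In both cases $S$ omits a prime dividing $Np$. By Poitou--Tate duality, the map
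\begin{equation}\label{PT}
H^2(G,\F_p(e))\longrightarrow\bigoplus_{v\in S}H^2(G_v,\F_p(e))
\end{equation}
is then surjective. Hence $\kk$ is generated by the images of the $\kk_v$ for $v\in S$, together with a list of type $\mathbf h-\sum_{v\in S}\mathbf h_v$.

Let $P$ be the completed tensor product of $U$ and the $P_v$ for $v\in S$. In $P$, take the list just found. For each $v\in S$ and each variable of $U_v$, add to it the difference between the images of that variable in $U$ and in $P_v$. The quotient of $P$ by the enlarged list represents the global lifts satisfying the conditions at $S$.

In case (I) this quotient is $A$. By Lemma \ref{localtypes}, the ring $P$ has type $\mathbf h+|\Sigma|\mathbf1+(3,2,2)$. The list has type $\mathbf h+|\Sigma|\mathbf1+(2,2,2)$. The difference is $(1,0,0)$, as required.

In case (II), the ring $P$ has type $\mathbf h+|\Sigma|\mathbf1+\mathbf1$ and the list has type $\mathbf h+|\Sigma|\mathbf1$. So it suffices to cut out $P^{\rm ord}$ in $A_p^{\rm univ}$ by one equation of weight $-1$ and one of weight $0$. Let $\mathfrak c$ be the ideal generated by the lower left entries of $\rho'$. Modulo $\m\mathfrak c$ these entries give a cocycle vanishing at $\sigma$, so $(\mathfrak c/\m\mathfrak c)^\vee$ injects into $H^1(G_p,\F_p(-1))$. This group is one-dimensional because $p\geq5$. Thus one entry generates $\mathfrak c$. Modulo $\mathfrak c$, the lower right entry is a character with pro-$p$ image. The image of $I_p$ in the maximal abelian pro-$p$ quotient of $G_p$ is procyclic, so one equation of weight $0$ makes this character unramified.
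\end{proof}

\subsection{Descent to the remaining levels}
The next argument uses Proposition \ref{spare} at two different auxiliary levels. Its second step is the form of Ihara's lemma for definite quaternion algebras, as in \cite{DT}, applied to supersingular elliptic curves as in \cite{Serre}.

\begin{proposition}\label{descent}
If $p\geq5$, then $R\to\T^+$ is an isomorphism.
\end{proposition}

\begin{proof}
By Proposition \ref{spare} we may assume that every prime factor of $N$ lies in $\Sigma$. Then $N$ is squarefree, $p\nmid N$, and $N\geq11$. Choose a prime $\ell$ with $\ell\equiv1\pmod N$ and $\ell\equiv2\pmod p$. We know that $R(Nv)=\T^+(Nv)$ for $v=\ell$ and for $v=p$.

Let $k=\overline\F_p$, $\Oo=W(k)$, and $\cG=\mathrm{SL}_2(\Z/N\Z)$. We expand forms of full level $N$ in $\xi=e^{2\pi iz/N}$. For $v\in\{1,\ell,p\}$, let $L(v)$ be the module of all series in $\Oo[[\xi]]$ of the form
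\[\sum_{(n,N)=1}a_n(f)\xi^n,\qquad f\in M_2(\Gamma_0(Nv),\Oo[1/p]).\]
The group $\cG$ acts on the weight 2 forms on $\Gamma(N)\cap\Gamma_0(v)$. The forms $f(z/N)$, with $f$ as above, are the invariants of its lower triangular subgroup $\cG^-$. For $q\mid N$, let $e_q\in\Oo[\cG]$ be the average over the upper unipotent subgroup of order $q$. It retains exactly the terms $\xi^n$ with $q\mid n$. Thus $L(v)[1/p]$ is the image of
\[\theta=\prod_{q\mid N}(1-e_q)\sum_{g\in\cG^-}g.\]
Let $\mathfrak a\subset\Oo[\cG]$ be the left annihilator of $\theta$. It kills each $L(v)$.

Put $\cM=H^0(X(N)_\Oo,\underline\omega^2)$, where $X(N)$ is the geometrically connected curve. Since $\Oo[1/p][\cG]$ is semisimple, the image of $\theta$ in any representation in characteristic zero is the subspace killed by $\mathfrak a$. By the $q$-expansion principle, $L(1)=\cM[\mathfrak a]$. We claim that this persists modulo $p$:
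\begin{equation}\label{reduction}
L(1)\otimes_\Oo k=H^0(X(N)_k,\underline\omega^2)[\mathfrak a].
\end{equation}
Indeed, $\underline\omega^2=\Omega^1(\mathrm{cusps})$ has no $H^1$, so $\cM\otimes k=H^0(X(N)_k,\underline\omega^2)$. The cover $X(N)_k\to X(1)_k$ is tame because $p\nmid6N$. For a tame Galois cover, the sections of an equivariant coherent sheaf without higher cohomology form a projective module over the group ring \cite[Theorem 1]{Nakajima}. Hence $\cM$ is $\Oo[\cG]$-projective. Since $\Oo[\cG]/\mathfrak a$ is $\Oo$-free, we get $\mathrm{Ext}^1_{\Oo[\cG]}(\Oo[\cG]/\mathfrak a,\cM)=0$, which proves Eq.~\eqref{reduction}.

For $(n,N)=1$, define $t_n\in R$ by the weight 2 Hecke recursions, starting from the traces of Frobenius and from the element $t_p$ of Remark \ref{Tp}. Put $\bar R=R/p$ and
\[F(\xi)=\sum_{(n,N)=1}t_n\xi^n\in\bar R[[\xi]].\]
We show in three steps that $F\in L(1)\otimes_{\Z_p}\bar R$.

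\smallskip\noindent\emph{Step 1: stabilizations.} Let $\alpha_p=1+x\in R(Np)$. Let $\alpha_\ell\in R(N\ell)$ be the root congruent to $1$ of the characteristic polynomial of $\rho(\phi_\ell)$. For $v\in\{\ell,p\}$, form the series
\[F_v=\sum_{(n,Nv)=1}\ \sum_{j\geq0}t_n\alpha_v^j\,\xi^{nv^j}\in R(Nv)[[\xi]],\]
with the $t_n$ defined as before. At each $\overline\Q_p$-point of $R(Nv)=\T^+(Nv)$, this is the prime-to-$N$ part of a form on $\Gamma_0(Nv)$. That form is a newform with $a_v=1$, or a $v$-stabilization of a newform or Eisenstein series of level dividing $N$. Since $\T^+(Nv)$ is reduced and $\Z_p$-free, expanding in a $\Z_p$-basis gives $F_v\in L(v)\otimes_{\Z_p}R(Nv)$. Mapping to $\bar R$, we obtain
\begin{equation}\label{stabilized}
F(\xi)\in L(p)\otimes\bar R,\qquad F(\xi)-\ell\alpha_\ell^{-1}F(\xi^\ell)\in L(\ell)\otimes\bar R.
\end{equation}

\smallskip\noindent\emph{Step 2: $F$ has weight $2$.} Forms on $\Gamma(N)\cap\Gamma_0(p)$ with integral expansion are $p$-adic modular forms of level $\Gamma(N)$ \cite[\S3.2]{Katz}. By Eq.~\eqref{stabilized}, $F$ is therefore the expansion of an element of $H^0(X(N)_k,\underline\omega^w)\otimes\bar R$ for some $w\equiv2\pmod{p-1}$. Take $w\geq2$ minimal, and suppose that $w>2$. The Hasse invariant has simple zeros, so $F$ is not identically zero on the supersingular locus.

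View $F$ as a rule on elliptic curves $E$ with full level $N$ structure $\mathbf e$. Since $\ell\equiv1\pmod N$, the series $F(\xi^\ell)$ is the expansion of the form
\begin{equation}\label{degeneracy}
(E,\mathbf e,\varphi:E\to E')\longmapsto\ell^{-w}\varphi^*F(E',\varphi\mathbf e),
\end{equation}
where $\varphi$ is an $\ell$-isogeny. The second series in Eq.~\eqref{stabilized} comes from weight 2, so as a form of weight $w$ it is divisible by the Hasse invariant. Hence, with $\kappa=\ell^{1-w}\alpha_\ell^{-1}\in\bar R^\times$,
\begin{equation}\label{isogeny}
F(E,\mathbf e)=\kappa\,\varphi^*F(E',\varphi\mathbf e)
\end{equation}
for every $\ell$-isogeny of supersingular curves.

Fix a supersingular $E$ and $g\in\mathrm{SL}(E[N])$. By strong approximation, $\mathrm{End}(E)[1/\ell]$ has an element of norm $1$ which acts as $g$ on $E[N]$ and is congruent to $1$ modulo $p$. Multiplying it by some $\ell^j$ gives an endomorphism of degree $\ell^{2j}$. This endomorphism and $[\ell^j]$ are both composites of $2j$ isogenies of degree $\ell$, and both act as $\ell^j$ on differentials. By Eq.~\eqref{isogeny},
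\[\kappa^{2j}\ell^{jw}F(E,g\mathbf e)=F(E,\mathbf e)=\kappa^{2j}\ell^{jw}F(E,\mathbf e).\]
So the restriction of $F$ to the supersingular locus is $\cG$-invariant. But $e_qF=0$ for $q\mid N$, so this restriction is zero. The contradiction shows that $w=2$.

\smallskip\noindent\emph{Step 3: $\mathfrak a$ kills $F$.} Let $H$ be the image of $F$ under an element of $\mathfrak a$. The operation \eqref{degeneracy} commutes with $\cG$, and $\mathfrak a$ kills $L(\ell)$. Thus $H(\xi)=\ell\alpha_\ell^{-1}H(\xi^\ell)$. This forces $H$ to be constant, and then zero, since $1-\ell\alpha_\ell^{-1}$ is a unit. By Eq.~\eqref{reduction}, $F\in L(1)\otimes\bar R$.

\smallskip To conclude, suppose that a finite sum $\sum_{(n,Np)=1}\lambda_nT_n$ with $\lambda_n\in\Z_p$ vanishes on $M_2(\Gamma_0(N))$. Then $\sum\lambda_na_n$ vanishes on $L(1)$, so $\sum\lambda_nt_n=0$ in $\bar R$. Hence $T_n\mapsto t_n$ defines a surjection from the anemic Hecke algebra of $M_2(\Gamma_0(N))$ onto $\bar R$. It factors through the Eisenstein local factor, which is $\T^+$. So the $\Z_p$-module $R$ is generated by $\mathrm{rank}(\T^+)$ elements, and the surjection $R\to\T^+$ is an isomorphism.
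\end{proof}

\subsection{The formula and local principality}\label{explicit}

\begin{proof}[Proof of Theorem \ref{general}]
The inequality follows from Eq.~\eqref{mutangent}, Lemma \ref{surjection}, and Proposition \ref{tangent}. Equality follows from Proposition \ref{descent} if $p\geq5$, and from Proposition \ref{spare}(I) if $N$ is not squarefree.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Here $|\Sigma|=u+s$, and $H^2(G_r,\F_p(-1))\neq0$ for $r\in\Sigma$. The surjectivity of \eqref{PT} for $S=\Sigma$ and the Euler characteristic formula give $\dim H^1(G,\F_p(-1))\geq u+s+1$. Since $H^1(G_p,\F_p(-1))$ is one-dimensional, $\dim\cC\geq u+s$. On the other hand, a class in $\cC$ vanishes at $\tau_q$ unless $q^2\equiv1\pmod p$. By \eqref{herbrand}, $\cC$ has a basis $(c_r)_{r\in\Sigma}$ in which $c_r$ is ramified exactly at $r$. The class $c_r$ cuts out $K_r$, and we scale it to match the introduction.

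Write $m=\sum m_{q,r}\,b_q\otimes c_r$. The first equation in \eqref{tensor} says that $m_{q,q}=0$. Let $q\equiv1$. For $r\neq q$ we have $c_r(\phi_q)=c_r(q)$. For $q'\neq q$, the value $b_{q'}(\phi_q)$ is $\log_q(q')$ times a non-zero constant depending only on $q$. The other equations in \eqref{tensor} thus become \eqref{system}. So $\cV(N)=V(N)$, and Theorem \ref{general} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{principal}]
If $u\geq2$, then $\mu_p(N)\geq2$. If $u=0$, the equation $s(t-1)=1$ is case (ii). Let $u=1$, and let $q$ be the prime congruent to $1$. We need $V(N)=0$. There are $(t-1)(s+1)$ unknowns and two equations, the first of which is empty if $s=0$. So $V(N)=0$ requires $t\leq2$. If $t=1$ we get (i). If $N=qr$, the system consists of $m_{r,q}\log_q(r)=0$, together with $m_{q,r}c_r(q)=0$ when $r\equiv-1$. This gives (iii) and (iv).
\end{proof}

\subsection{The primes $2$ and $3$}\label{smallprimes}
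Let $M>6$ be squarefree and let $q\mid M$ be prime. By \cite[\S3]{Yoo}, there is a cuspidal divisor class on $X_0(M)$ whose order is divisible by the numerator of
\begin{equation}\label{cuspidal}
\frac{q-1}{24}\prod_{r\mid M/q}(r^2-1),
\end{equation}
and which is killed by $T_\ell-1-\ell$ for $\ell\nmid M$ and by $U_r-r$ for $r\mid M/q$. If $p$ divides this numerator, there is consequently an Eisenstein newform $f$ of level dividing $M$ with $a_r(f)\equiv r$ for every prime $r\neq q$ dividing its level.

\begin{proof}[Proof of Theorem \ref{small}]
(a) By Eq.~\eqref{cuspidal}, $\mu_2(N)>0$ if $t'\geq2$, and $\mu_3(N)>0$ if $t\geq3$. By induction it suffices to show, for $p\in\{2,3\}$, that $\mu_p(N)>0$ implies $\mu_p(N)>\mu_p(N/q)$ for some prime $q\neq p$ dividing $N$. (We put $\mu_p(1)=0$.)

The traces of $\chi\oplus1$ and of the $\rho_f$ define a function $T:G\to\T^+$. A tangent vector $\lambda$ of $\T^+$ is determined by the function $\delta$ with $\lambda(T(g))=1+\omega(g)+\epsilon\delta(g)$. If $\lambda$ comes from level $N/q$, then $\delta$ is invariant under translation by $I_q$. So it is enough to show that $\lambda=0$ whenever $\delta$ has this invariance for all $q\neq p$.

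For $p=3$, Eq.~\eqref{traces} gives $m_\lambda(g,\tau_q)=0$ for all $g\in\ker\omega$ and all $q$. Thus $m_\lambda=0$ by \eqref{herbrand}. By Proposition \ref{tangent}, $\lambda$ is given by an everywhere unramified homomorphism $G\to\F_3$, so it is zero.

For $p=2$, the identity $T(g^2h)=T(g)T(gh)-\chi(g)T(h)$ gives $\delta(g^2h)=\delta(h)$. Hence $\delta$ factors through $\mathrm{Gal}(\Q(\zeta_8)/\Q)$, onto which $I_2$ surjects. As in Lemma \ref{surjection}, each $f$ is ordinary at $2$. So $T=1+\chi$ on $I_2$, and $\delta=0$.

(b) Now $p=3$ and $u=0$, so
\[\mathfrak t(R)=\cV(N)=\bigoplus_{q\mid N}b_q\otimes\cC(N/q).\]
Since $\F_3(-1)=\F_3(1)$, the space $\cC(M)$ consists of the Kummer classes of the integers $\equiv\pm1\pmod9$ composed of primes dividing $M$. Its dimension is $\gamma(M)$. It is spanned by the lines $\cC(M')$, where $M'\mid M$ is either a prime $\equiv-1\pmod9$ or a product of two primes that are $2$ or $5$ modulo $9$. So it suffices to show that $b_q\otimes\cC(M')$ is tangent to $\T^+(qM')$ for each such $M'\mid N/q$.

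At level $qM'$, the numerator of \eqref{cuspidal} is divisible by $3$. Let $f$ be the resulting newform. At a prime $r\mid M'$, either $\rho_f$ is unramified or $a_r(f)=-1$. In both cases the coordinate $y$ of Eq.~\eqref{minusone} vanishes at $f$. Let $R'$ be the image of $R(qM')$ in $\Z_3\times\overline\Z_3$ under $\chi\oplus1$ and $\rho_f$. It is a quotient of $\T^+(qM')$ which is larger than $\Z_3$, so it has a tangent vector $\lambda\neq0$. This vector kills $yA_{-1}$, and $y\equiv b(\tau_r)$ modulo $\m_RA_1$. Hence $m_\lambda(\tau_r,\cdot)=0$ for each $r\mid M'$. Therefore $m_\lambda$ spans $b_q\otimes\cC(M')$.
\end{proof}

\begin{remark}\label{sharp}
For $p=3$ and squarefree $N$, equality can fail in Theorem \ref{general}. At $N=7$ there are no cusp forms, but $u=1$. So $p=3$ cannot simply be added to Theorem \ref{main} or Proposition \ref{descent}.
\end{remark}

\section{Applications and examples}\label{applications}

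\subsection{Generators and the depth of congruences}
Normalize $\val_p$ on $\overline\Q_p$ by $\val_p(p)=1$. The depth of Eisenstein congruences is
\[\mathrm{dep}_p(N)=\sum_f\ \min_{\ell\nmid Np}\val_p(a_\ell(f)-1-\ell),\]
summed over the newforms of level dividing $N$. It is identified in \cite[\S4.1]{Hsu} with the Hilbert--Samuel multiplicity of $J$. The formula for $\mu_p(N)$ gives a quantitative form of the inequality of \cite{BKK,Hsu} between depth and index.

\begin{corollary}\label{depthbound}
For $p\geq5$ and squarefree $N$,
\[\mathrm{dep}_p(N)\geq\val_p(\#\T/J)+u+\dim V(N)-1.\]
\end{corollary}

\begin{proof}
Extend scalars to an unramified extension $\Oo$ of $\Z_p$ with large residue field. As in \cite{BKK}, there is then an element $\alpha\in J_\Oo$ which attains the minimal valuation at every $f$, since it only has to avoid finitely many proper subspaces of $J_\Oo/\m J_\Oo$. Taking its norm shows that $\T_\Oo/(\alpha)$ has length $\mathrm{dep}_p(N)$. The module $J_\Oo/(\alpha)$ needs at least $\mu_p(N)-1$ generators, so it has at least that length. Now apply Theorem \ref{main}.
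\end{proof}

\subsection{Examples}

\subsubsection{Examples with $p\geq5$}
The computations in \cite[\S4.2]{Hsu} show that $J$ is not principal at the following levels. Theorem \ref{main} gives the number of generators.
\[\begin{array}{|c|c|c|c|c|c|c|c|}\hline
N&195&354&618&786&798&1066&1102\\\hline
p&7&5&13&11&5&7&5\\\hline
\mu_p(N)&2&2&2&2&3&4&4\\\hline\end{array}\]
For $N=1066$, the data there give depth $5$ and index $7^2$, so Corollary \ref{depthbound} is an equality.

If $N=6r$ with $r\equiv-1\pmod{25}$, for instance $N=894$, then the criterion $s\cdot2^{t-2}>\val_5(\eta(N))$ fails, but $\mu_5(N)=2$. Suppose next that $u=1$ and $s=0$, and let $q\equiv1\pmod p$ divide $N$. Then $\mu_p(N)=t$ if all other prime factors of $N$ are $p$th powers modulo $q$, and $\mu_p(N)=t-1$ otherwise. For example, $\mu_5(66)=2$ and $\mu_5(330)=3$.

\subsubsection{Examples with $p=3$}
Theorem \ref{small}(b) gives $\mu_3(N)=3$ at each of the levels $N=110$, $374$, and $935$ considered in \cite{Hsu}.

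For a level that is not squarefree, take $N=140$. Then $u=1$, $\Sigma=\{5,7\}$, and $\cC$ is spanned by the Kummer classes $[10]$ and $[28]$. The first equation in \eqref{tensor} leaves the four-dimensional space spanned by $b_2\otimes\cC$, $b_5\otimes[28]$, and $b_7\otimes[10]$. Neither $5$ nor $10$ is a cube modulo $7$, so the two remaining equations are independent. Theorem \ref{general} gives $\mu_3(140)=3$.

\end{document}
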